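\documentclass[pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{One Normalized Law for the Center and the Infinite Densities of L\'evy Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the position of a super-diffusive L\'evy walk, in any dimension, is described by an explicit function of a single stable random vector. The relative error of this normalized law tends to zero uniformly over a class of observables that probes the center of the packet, its ballistic tails and all scales in between. The infinite covariant density emerges as the first of up to $d$ non-normalizable densities.
\end{abstract}

\maketitle

Non-normalizable densities are familiar from infinite ergodic theory, where they govern the observables that are integrable with respect to them. They also arise in super-diffusion. For the L\'evy walk with flight time exponent $1<\alpha<2$, Rebenshtok, Denisov, H\"anggi and Barkai \cite{PRL,PRE} found two long time limits. The center of the packet follows a L\'evy law, while on the ballistic scale $t^\alpha P(x,t)$ approaches an infinite covariant density. The first limit gives the moments of order $q<\alpha$, and the second those of order $q>\alpha$.

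Goychuk \cite{Goy} objected that measurements are made at finite times, on normalized distributions. The reply \cite{Reply} explained that each limit has its own range of validity. This leaves a natural question. Is there one normalized law, as universal as the two limits, that is accurate in both ranges and between them? Below we construct such a law and bound its error at finite time.

Later work extended the two limits to $d$ dimensions \cite{XY,Fouxon}, explained the infinite density by a single long flight \cite{Jump}, and computed corrections to the center \cite{Miron}. The two limits are usually joined by asymptotic matching, see \cite{Match} for a recent account. Rigorous results include the stable limit law \cite{Kot} and one-dimensional large deviation theorems \cite{BB}. For stable laws and L\'evy processes it is known that regions accessible only by several jumps have their own decay exponents \cite{Stable,HRV}, and we borrow this idea. We are not aware of an earlier approximation of the L\'evy walk with a uniform relative error, or of its infinite densities of higher order.

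To begin with, we specify the model. A particle starts at the origin of $\mathbb R^d$ and performs flights with independent durations $\tau_j$ and velocities $v_j$. Its position is $x(t)$. The durations have a density
\begin{equation}
\psi(\tau)\sim\kappa\langle\tau\rangle\,\tau^{-1-\alpha},\qquad 1<\alpha<2 .
\end{equation}
The velocity law $F\ne\delta_0$ has finite moments of all orders and zero mean (a mean is removed by a Galilean transformation). It may be discrete, anisotropic or asymmetric. Angular brackets denote averages over one flight, and $\E$ all other expectations. We use throughout
\[
a=t^{1/\alpha},\qquad R=t/a,\qquad \hat v=(v,1),\qquad \hat e=(0,1),\qquad n(r)=\kappa r^{-1-\alpha}.
\]

Let $Z_\theta$ be the centered L\'evy process in $\mathbb R^{d+1}$, without Gaussian part, that makes jumps $r\hat v$ at the rate $n(r)\,dr\,F(dv)$. It is stable: $Z_\theta$ has the law of $\theta^{1/\alpha}Z_1$. We write $Z_1=(\xi,\zeta)$, so that
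\[
\E\, e^{ik\cdot\xi-u\zeta}=\exp\left[\kappa\,\Gamma(-\alpha)\langle(u-ik\cdot v)^\alpha\rangle\right],\qquad u\ge0 .
\]
The proposed law is that of
\begin{equation}
\boxed{\;X_t=\sigma^{1/\alpha}\xi,\quad\text{where $\sigma>0$ solves}\quad \sigma+\sigma^{1/\alpha}\zeta=t.\;}
\label{law}
\end{equation}
Equivalently $X_t=a\,\xi\,\varphi(\zeta/R)$, where $\varphi(z)$ is the unique positive root of $\varphi^\alpha+z\varphi=1$. For later use we note that
\begin{equation}
\varphi(z)\le\min(1,1/z)\ \ (z>0),\qquad
\varphi(z)\le(1+|z|)^{1/(\alpha-1)}\ \ (z\le0),\qquad
\left|\frac{\varphi'}{\varphi}\right|=\frac{\varphi}{1+(\alpha-1)\varphi^\alpha}\le\frac1{\alpha-1}.
\label{phi}
\end{equation}
If $F$ is not carried by a hyperplane, then $Z_\sigma$ has a density $p_\sigma$. Changing variables from $\zeta$ to $\sigma$ gives the density of $X_t$,
\begin{equation}
Q(x,t)=\int_0^\infty\left[1+\frac{t-\sigma}{\alpha\sigma}\right]p_\sigma(x,t-\sigma)\,d\sigma .
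\label{Q}
\end{equation}
It is nonnegative and normalized at every $t$.

For typical values of $\zeta$ we have $\sigma\approx t$, and Eq.~(\ref{law}) reduces to the L\'evy law $t^{1/\alpha}\xi$. When the first term $\sigma$ can be dropped, it reduces to $t\xi/\zeta$. That ratio of stable variables is the classical description of the ballistic phase $\alpha<1$ \cite{Lamperti}, and it is the closest antecedent of Eq.~(\ref{law}).

We now state the results. Let $\mathcal C_L(t)$ be the class of positive functions with
\begin{equation}
g(x)\le g(x')\,\big(1+|x-x'|/a\big)^L\qquad\text{for all }x,x' .
\label{class}
\end{equation}
For suitable $L$ it contains $(1+|x|/a)^q$. It also contains the soft histogram bins $(1+|x-x_0|/\eta a)^{-L_0}$, with any fixed relative width $\eta$, any fixed decay exponent $L_0$, and a center $x_0$ placed anywhere. The distance of $\psi$ from a pure power law is measured by
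\[
n_t(r)=\frac{a^{1+\alpha}\psi(ar)}{\langle\tau\rangle},\qquad
\delta_t=\frac1t+\int_0^1r^2|n_t-n|\,dr+\sup_{r\ge1}r^{1+\alpha}|n_t-n| .
\]
Equation (1) implies $\delta_t\to0$. For Pareto flight times, $\delta_t=O(t^{-(2-\alpha)/\alpha})$.

\medskip\noindent{\bf Theorem 1.} {\em Fix $L\ge1$ and $\epsilon>0$. Put $V=1+\sup|v|$ if the velocities are bounded, and $V=t^\epsilon$ otherwise. There are $C$ and $t_0$ such that for all $t\ge t_0$ and all $g\in\mathcal C_L(t)$,}
\begin{equation}
\big|\E g(x(t))-\E g(X_t)\big|\le C\,V^L\delta_t^{1/4}\,\big[\E g(x(t))+\E g(X_t)\big].
\label{main}
\end{equation}

For the consequences we assume that the velocities are bounded, or that $\delta_t$ decays like some power of $t$. The latter holds whenever Eq.~(1) has a relative correction $O(\tau^{-\beta})$ with $\beta>0$. Then
\begin{equation}
\sup_{g\in\mathcal C_L(t)}\left|\frac{\E g(x(t))}{\E g(X_t)}-1\right|\longrightarrow0\qquad\text{for every }L .
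\label{ratio}
\end{equation}
Since the error is relative, this statement controls rare events as well as typical ones. It also gives $\E|x(t)|^q\sim\E|X_t|^q$ for every $q>0$, including $q=\alpha$, so that both branches of strong anomalous diffusion come from one distribution.

The infinite density is the leading tail of this distribution, and there are further ones. Write $|s|=\sum_is_i$, and let
\[
\mathcal S_k=\Big\{\sum_{i=1}^ks_iv_i:\ v_i\in\operatorname{supp}F,\ s_i\ge0,\ |s|\le1\Big\},\qquad\mathcal S_0=\{0\},
\]
be the set of mean velocities that $k$ long flights can produce.

\medskip\noindent{\bf Theorem 2.} {\em Let $k\ge1$, and let $f$ be Lipschitz with compact support disjoint from the closure of $\mathcal S_{k-1}$. Then $t^{k(\alpha-1)}\,\E f(x(t)/t)$ converges to}
\begin{equation}
I_k(f)=\frac{\kappa^k}{k!}\int_{s_i>0,\ |s|<1}(1-|s|)^{k-1}\Big[1-\frac{\alpha-1}{\alpha}|s|\Big]\Big\langle f\Big(\sum_{i=1}^k s_iv_i\Big)\Big\rangle\prod_{i=1}^k\frac{ds_i}{s_i^{1+\alpha}},
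\label{Ik}
\end{equation}
{\em where the $v_i$ are independent with law $F$.}
\medskip

The case $k=1$ is the infinite density of \cite{PRL,PRE,Fouxon}. By Carath\'eodory's theorem, $\mathcal S_d$ is the convex hull of the origin and $\operatorname{supp}F$, so there are at most $d$ levels.

All $d$ levels occur in the axis model \cite{XY,Fouxon}, where $F$ is uniform on the $2d$ unit vectors along the axes. There $I_1$ lives on the axes and says nothing about the rest of the light cone. Off the coordinate hyperplanes, $I_d$ has the non-normalizable density
\[
\Big(\frac{\kappa}{2d}\Big)^d(1-\|\bar v\|_1)^{d-1}\Big[1-\frac{\alpha-1}{\alpha}\|\bar v\|_1\Big]\prod_{i=1}^d|\bar v_i|^{-1-\alpha},\qquad\bar v=x/t,\quad\|\bar v\|_1<1 .
\]
The higher levels are visible in the mixed moments.

\medskip\noindent{\bf Theorem 3.} {\em In the axis model let $q_i\ge0$ and $q=\sum_iq_i>0$. Put $m=\sum_i\min(q_i/\alpha,1)$ and $\gamma=\sum_i\max(q_i/\alpha,\,q_i+1-\alpha)$. Then}
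\begin{equation}
\E\prod_{i=1}^d|x_i(t)|^{q_i}\sim\frac{q\,\Gamma(m)}{\alpha\,\Gamma(\gamma+1)}\prod_{i=1}^dc(q_i,t),\qquad
c(p,t)=\begin{cases}\E|\xi_1|^p\;t^{p/\alpha},&p<\alpha,\\ (\kappa/d)(1-1/\alpha)\,t\ln t,&p=\alpha,\\ (\kappa/d)\,\Gamma(p-\alpha)\,t^{p+1-\alpha},&p>\alpha.\end{cases}
\label{mom}
\end{equation}

The bilinear spectrum is thus replaced by the exponent $\gamma$, which has $2^d$ linear pieces. For $d=1$, Eq.~(\ref{mom}) returns the known moments of the two-state model \cite{PRE}. For $d=2$ and $q_1=q_2=2$ it returns the growth $t^{6-2\alpha}$ found in \cite{XY}.

\medskip
{\em Proof of Theorem 1.} Constants $c,C>0$ depend only on $\psi,F,d,L,\epsilon$, and $t$ is large. The notation $A\asymp B$ means $cB\le A\le CB$. We normalize $g(0)=1$. Replacing $g$ by $\min(g,N)$ and letting $N\to\infty$, we may assume that $g$ is bounded. No constant will depend on $\sup g$.

We measure lengths and times in units of $a$. Thus Eq.~(\ref{class}) holds with $a=1$, the observation time is $R$, and the two processes are
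\[
x_s=x(as)/a,\qquad X^*_s=\theta^{1/\alpha}\xi\quad\text{with}\quad s=R\theta+\theta^{1/\alpha}\zeta .
\]
Put $\mathcal P=\E g(x_R)$ and $\mathcal Q=\E g(X^*_R)$. We call a quantity negligible if it is $O(t^{-p})$ for every $p$, uniformly in $g$. Since $\mathcal P\ge\E(1+|x_R|)^{-L}\ge cR^{-L}$, negligible quantities are $O(\delta_t\mathcal P)$.

\smallskip
{\em (i) Averaging over a short time.} For the walk put $w=|x_s-x_R|/|s-R|$. The velocity at any given time has law $F$, so $\E w^p\le\langle|v|^p\rangle$ for $p\ge1$ by Jensen's inequality. If the velocities are bounded, then $w\le V$.

For $X^*$, differentiation gives
\begin{equation}
\frac{ds}{d\theta}=R+\frac{\theta^{1/\alpha}\zeta}{\alpha\theta}=\frac{s+(\alpha-1)R\theta}{\alpha\theta}.
\label{ds}
\end{equation}
Hence $0<d\ln\theta^{1/\alpha}/d\ln s<1$ for $s>0$. It follows that $|X^*_s-X^*_R|\le w^*|s-R|$, where $w^*=|X_t|/t$.

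To bound $w^*$, write $(\xi,\zeta)=(\xi_<,\zeta_<)+\sum_{r_j>1}r_j\hat v_j$. The first term has all moments. So does $U$, the largest $|v_j|$ in the sum (zero if the sum is empty). We have $|\xi|\le U\zeta_++|\xi_<|+U|\zeta_<|$ and $\zeta_-\le|\zeta_<|$. Equation (\ref{phi}) therefore gives
\begin{equation}
w^*\le U+W/R ,
\label{w}
\end{equation}
where $W$ does not depend on $t$ and has all moments.

Thus $w$ and $w^*$ have uniformly bounded moments, and they exceed $2V$ with negligible probability. On that event we use $g(x)\le(1+|x|)^L$ and the Cauchy--Schwarz inequality. This yields
\begin{equation}
\E[g(x_R)(1+w)^L]\le CV^L\mathcal P,\qquad\E[g(X^*_R)(1+w^*)^L]\le CV^L(\mathcal P+\mathcal Q).
\label{gw}
\end{equation}

Let $h=\delta_t^{1/4}$, and let $g_h$ be a mollification of $g$ over the radius $h$. Let $\chi\ge0$ be smooth, supported in $[-1,1]$, with unit integral. On space-time points $y=(x,y_0)$ define
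\[
G(y)=g_h(x)\,h^{-1}\chi\big((y_0-R)/h\big),\qquad H(y)=g(x)\,(1+|y_0-R|)^{-L-2}.
\]
Then $|g_h-g|\le Chg$ and
\begin{equation}
|\nabla^jG|\le Ch^{-3}H\quad(j=0,1,2),\qquad H(y)\le H(y')(1+|y-y'|)^{K},\quad K=2L+2 .
\label{GH}
\end{equation}
For $f\ge0$ put $M(f)=\int_0^\infty\E f(x_s,s)\,ds$, and define $M^*$ in the same way with $X^*_s$.

For $|s-R|\le h$ we have $|g_h(x_s)-g(x_R)|\le Ch(1+w)^Lg(x_R)$, and likewise for $X^*$. For all $s$ we have $g(x_s)\le g(x_R)(1+w)^L(1+|s-R|)^L$. With Eq.~(\ref{gw}) this gives
\[
|M(G)-\mathcal P|+|M^*(G)-\mathcal Q|\le ChV^L(\mathcal P+\mathcal Q),\qquad M(H)\le CV^L\mathcal P .
\]
Since $\delta_th^{-3}=h$, the theorem follows once we show that
\begin{equation}
|M(G)-M^*(G)|\le C\delta_th^{-3}M(H)+\text{negligible}.
\label{goal}
\end{equation}

\smallskip
{\em (ii) Two exact representations.} We use the Mecke formula \cite{LP}: a Poisson process $\Pi$ of intensity $\lambda$ satisfies
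\[
\E\sum_{z\in\Pi}f(z,\Pi\setminus\{z\})=\int\E f(z,\Pi)\,\lambda(dz).
\]
Attach the successive flights to the points of an independent Poisson process of rate $t/\langle\tau\rangle$ in an auxiliary time $\theta$. Let $Y_\theta$ be the sum of the increments $(\tau_j/a)\hat v_j$ up to $\theta$. This process jumps by $r\hat v$ at the rate $n_t(r)\,dr\,F(dv)$. Since $\int rn_t\,dr=R$ and $\langle v\rangle=0$, we have $Y_\theta=R\theta\hat e+Z^t_\theta$ with $Z^t$ centered.

A flight of duration $r$ that starts at $y$ contributes $\int_0^rf(y+b\hat v)\,db$ to the time integral of $f$. Hence
\begin{equation}
M(f)=\int_0^\infty\E\,\mathcal A_tf(Y_\theta)\,d\theta,\qquad
\mathcal A_tf(y)=\int_0^\infty\bar n_t(b)\langle f(y+b\hat v)\rangle\,db,\qquad\bar n_t(b)=\int_b^\infty n_t\,dr .
\label{M}
\end{equation}
Because $\int\bar n_t\,db=R$, we may also write
\[
\mathcal A_tf(y)=Rf(y)+\int_0^\infty\bar n_t(b)\langle f(y+b\hat v)-f(y)\rangle\,db .
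\]
Let $\mathcal A$ be defined by this last expression with $\bar n(b)=\kappa b^{-\alpha}/\alpha$ in place of $\bar n_t$.

In $M^*(G)$ we change variables from $s$ to $\theta$ by Eq.~(\ref{ds}), noting that $G$ vanishes for $y_0\le0$. Put $Y^*_\theta=R\theta\hat e+Z_\theta$, and let a superscript $0$ denote the time component. Stability gives
\[
M^*(G)=\int_0^\infty\E\Big[\Big(R+\frac{Z^0_\theta}{\alpha\theta}\Big)G(Y^*_\theta)\Big]d\theta .
\]
Apply the Mecke formula to the jumps with $r>r_0$, subtract their mean, and let $r_0\to0$. Since $G$ is bounded and Lipschitz, the limit is
\[
\E[Z^0_\theta G(Y^*_\theta)]=\theta\int_0^\infty rn(r)\,\E\langle G(Y^*_\theta+r\hat v)-G(Y^*_\theta)\rangle\,dr .
\]
Now $rn(r)/\alpha=\bar n(r)$, and therefore
\begin{equation}
M^*(G)=\int_0^\infty\E\,\mathcal AG(Y^*_\theta)\,d\theta .
\label{Mstar}
\end{equation}
Thus the Jacobian factor in Eq.~(\ref{Q}) accounts exactly for the last, unfinished flight.

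\smallskip
{\em (iii) Only boundedly many long flights matter.} Let $D=d+1$. Let $\rho$ be the law of $r\hat v$, where $r>0$ has density $\alpha(1+r)^{-1-\alpha}$ and $v$ is independent with law $F$. We claim that, as measures,
\begin{equation}
\rho^{*(D+1)}\le(D+1)\,2^{D(1+\alpha)}\rho^{*D}.
\label{car}
\end{equation}
The proof is the elimination step of Carath\'eodory's theorem. Fix $\hat v_1,\dots,\hat v_{D+1}$ and a nontrivial relation $\sum c_i\hat v_i=0$. Consider the set of durations on which $|c_i|/r_i$ is largest for $i=j$, and put $r_i'=r_i-r_jc_i/c_j$ there. Then
\[
r_j'=0,\qquad0\le r_i'\le2r_i,\qquad\sum_{i\ne j}r_i'\hat v_i=\sum_ir_i\hat v_i .
\]
For fixed $r_j$, the map $(r_i)_{i\ne j}\mapsto(r_i')_{i\ne j}$ is a translation, and $(1+r_i)^{-1-\alpha}\le2^{1+\alpha}(1+r_i')^{-1-\alpha}$. So this set contributes at most $2^{D(1+\alpha)}$ times the law of the sum with the $j$th term omitted. Summing over $j$ and averaging over the velocities proves Eq.~(\ref{car}).

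Let $f>0$ be bounded, with $f(y)\le f(y')(1+|y-y'|)^K$. Put
\[
\Lambda_\theta(f)=\sum_{j=0}^D\theta^j\int f\,d\rho^{*j},\qquad\rho f(y)=\int f(y+z)\,\rho(dz).
\]
Take $Z^t$ and $Z$ independent, and let $Z'=Z^t_u+Z_{\theta-u}$ with $0\le u\le\theta\le2$. We claim that
\begin{equation}
\E f(Z')\asymp\Lambda_\theta(f),\qquad\theta\Lambda_\theta(\rho f)\le C\Lambda_\theta(f).
\label{comp}
\end{equation}
The second statement is immediate from Eq.~(\ref{car}).

For the first, write $Z'=S+J$, where $J$ is the sum of the jumps with $r>1$. The remainder $S$ is independent of $J$. Its moments are uniformly bounded, since $\int_0^1r^2n_t\,dr\le C$. The bounds $f(J)(1+|S|)^{-K}\le f(Z')\le f(J)(1+|S|)^K$ then give
\[
\E f(Z')\asymp\E f(J)\asymp\sum_{j\ge0}\frac{\theta^j}{j!}\int f\,d\nu^{*j}.
\]
Here $\theta\nu$ is the intensity of the jumps in $J$. For large $t$ we have $\nu\asymp\rho_>$, where $\rho_>$ is the part of $\rho$ with $r>1$.

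By Eq.~(\ref{car}), $\theta^j\nu^{*j}\le C^j\theta^l\rho^{*l}$ with $l=\min(j,D)$. This gives the upper bound in Eq.~(\ref{comp}). For the lower bound, note that $(\rho-\rho_>)f\le Cf$. Expanding the convolution power gives, for $j\le D$,
\[
\theta^j\int f\,d\rho^{*j}\le C\sum_{l\le j}\theta^l\int f\,d\rho_>^{*l},
\]
which completes the proof of Eq.~(\ref{comp}).

\smallskip
{\em (iv) Comparison.} Put $\mathcal G=\mathcal A_tG$ and $\mathcal H=\mathcal A_tH$. The operator $\mathcal A_t$ is positive and commutes with translations, so Eq.~(\ref{GH}) holds for $\mathcal G$ and $\mathcal H$ as well. The generator of $Z$ is
\[
\mathcal Lf(y)=\int_0^\infty n(r)\langle f(y+r\hat v)-f(y)-r\hat v\cdot\nabla f(y)\rangle\,dr ,
\]
and the generator $\mathcal L_t$ of $Z^t$ has $n_t$ in place of $n$. Taylor's formula for $r\le1$, and a term by term bound for $r>1$, give
\[
|(\mathcal L_t-\mathcal L)\mathcal G|\le C\delta_th^{-3}(\mathcal H+\rho\mathcal H).
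\]
The function $\mathcal G$ is smooth and bounded, with bounded derivatives, so Duhamel's formula applies:
\[
\E\mathcal G(Y_\theta)-\E\mathcal G(Y^*_\theta)=\int_0^\theta\E\big[(\mathcal L_t-\mathcal L)\mathcal G\big](R\theta\hat e+Z^t_u+Z_{\theta-u})\,du .
\]
We apply Eq.~(\ref{comp}) to $\mathcal H$ and $\rho\mathcal H$, translated by $R\theta\hat e$. For $\theta\le2$ this gives
\begin{equation}
|\E\mathcal G(Y_\theta)-\E\mathcal G(Y^*_\theta)|\le C\delta_th^{-3}\,\E\mathcal H(Y_\theta).
\label{e1}
\end{equation}

Next, $\int_0^1b|\bar n_t-\bar n|\,db\le C\delta_t$, and $|\bar n_t-\bar n|\le\delta_tb^{-\alpha}$ for $b\ge1$. Hence
\[
|(\mathcal A_t-\mathcal A)G(y)|\le C\delta_th^{-3}\Big[H(y)+\int_1^\infty b^{-\alpha}\langle H(y+b\hat v)\rangle\,db\Big]\le C\delta_th^{-3}\mathcal H(y).
\]
In the last step we used $\bar n_t(b)\ge cb^{-\alpha}$ for $b\ge1$, and $\langle H(y+b\hat v)\rangle\ge cH(y)$ for $1\le b\le2$. By Eq.~(\ref{comp}), $\E\mathcal H(Y^*_\theta)\asymp\E\mathcal H(Y_\theta)$. Combining these bounds with Eq.~(\ref{e1}), the range $\theta\le2$ in Eqs.~(\ref{M}) and (\ref{Mstar}) contributes at most $C\delta_th^{-3}M(H)$ to the difference.

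It remains to treat $\theta>2$. Both $\mathcal A_tG$ and $\mathcal AG$ vanish for $y_0>R+1$, and elsewhere they are at most $t^C(1+|y|)^L$ in absolute value. They are therefore bounded by $t^C(1+|y|)^Le^{R+1-y_0}$.

For $Z'=Z^t_\theta$ or $Z_\theta$, the L\'evy--Khintchine formula gives $\E e^{-Z'^0}\le e^{C\theta}$. Weighting by $e^{-Z'^0}$ multiplies the jump intensity by $e^{-r}$, after which every cumulant of $Z'$ is $O(\theta)$. Hence $\E[(1+|Z'|)^Le^{-Z'^0}]\le Ce^{C\theta}$. The range $\theta>2$ thus contributes at most
\[
t^C\int_2^\infty(R\theta)^Le^{R+1-(R-C)\theta}\,d\theta ,
\]
which is negligible. This proves Eq.~(\ref{goal}) and the theorem. $\square$

\medskip
We return to the original units and record a version of Eq.~(\ref{ratio}) for functions that may vanish. Suppose that $g\in\mathcal C_L(t)$, and that $f$ is locally Lipschitz with $|f|\le g$ and $|\nabla f|\le g/a$. Then $g\le f+2g\le3g$ and $|\nabla\ln(f+2g)|\le(1+2L)/a$. Using the gradient bound at distances below $a$, and Eq.~(\ref{class}) at larger distances, we find $f+2g\in\mathcal C_{4L+2}(t)$. Hence
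\begin{equation}
\E f(x(t))-\E f(X_t)=o\big(\E g(X_t)\big).
\label{two}
\end{equation}

{\em Proof of Theorem 2.} We first prove the statement for $X_t$. Write $X_t/t=\Phi(Z_1/R)$ with $\Phi(x,z)=x\varphi(z)$. For $r_i\ge0$,
\[
\Phi\Big(\sum_ir_i\hat v_i\Big)=\sum_is_iv_i,\qquad s_i=r_i\varphi(|r|),\qquad|s|=1-\varphi(|r|)^\alpha .
\]
So $\Phi$ maps the cone of sums of $k-1$ jumps into $\mathcal S_{k-1}$. If $y=(x,z)$ and $y'=(x',z')$, then
\[
\Phi(y')-\Phi(y)=(x'-x)\varphi(z')+\Phi(y)\,[\varphi(z')/\varphi(z)-1].
\]
Together with Eq.~(\ref{phi}) and the compactness of $\operatorname{supp}f$, this shows that $f\circ\Phi$ vanishes within some distance $\eta>0$ of that cone.

Choose $k/(k+1)<\beta<1$. Split $Z_1$ into its $N$ jumps with $r>R^\beta$ and an independent remainder $S$. Then $\E|S|^p\le C_pR^{\beta p}$, so $S/R\to0$, and the event $|S|/R\ge\eta/2$ has negligible probability. Consequently the event $N<k$ gives a negligible contribution. The event $N>k$ has probability $O(R^{-\alpha\beta(k+1)})=o(R^{-\alpha k})$. The event $N=k$ contributes
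\[
\frac{(1+o(1))\,R^{-\alpha k}}{k!}\int_{r_i>R^{\beta-1}}\E\Big\langle f\circ\Phi\Big(\sum_ir_i\hat v_i+\frac SR\Big)\Big\rangle\prod_in(r_i)\,dr_i .
\]
On $|S|/R<\eta/2$ the integrand vanishes unless $r_i|\hat v_i|\ge\eta/2$ for all $i$. That region has finite measure, since $\langle|\hat v|^\alpha\rangle<\infty$. Dominated convergence therefore removes both $S/R$ and the cutoff.

The substitution $r=s(1-|s|)^{-1/\alpha}$ has Jacobian $(1-|s|)^{-k/\alpha}\,[1+|s|/(\alpha(1-|s|))]$, so that
\begin{equation}
\prod_i\frac{dr_i}{r_i^{1+\alpha}}=(1-|s|)^{k-1}\Big[1-\frac{\alpha-1}{\alpha}|s|\Big]\prod_i\frac{ds_i}{s_i^{1+\alpha}} .
\label{jac}
\end{equation}
As $R^\alpha=t^{\alpha-1}$, this proves the theorem for $X_t$.

To pass to the walk, apply Eq.~(\ref{two}) to a constant multiple of $f(x/t)$, with
\[
g(x)=\big[1+\operatorname{dist}(x,t\operatorname{supp}f)/a\big]^{-L},\qquad L>\alpha k .
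\]
Choose $\tilde f\ge0$ that satisfies the hypotheses of the theorem and equals one near $\operatorname{supp}f$. Then $g(x)\le\tilde f(x/t)+CR^{-L}$. Hence $\E g(X_t)=O(R^{-\alpha k})$, and the error in Eq.~(\ref{two}) is $o(R^{-\alpha k})$. $\square$

\medskip
{\em Proof of Theorem 3.} In the axis model $\zeta=\sum_i\zeta_i$, with $\zeta_i=\zeta_i'+\zeta_i''$ and $\xi_i=\zeta_i'-\zeta_i''$. The $2d$ variables $\zeta_i',\zeta_i''$ are independent, identically distributed and stable, with only positive jumps. The density of $\zeta_i$ behaves like $(\kappa/d)r^{-1-\alpha}$ for large $r$.

Let $b_i=1$, $\ln R$ or $R^{q_i-\alpha}$ according as $q_i<\alpha$, $q_i=\alpha$ or $q_i>\alpha$. Define
\[
\mu_i(dz)=b_i^{-1}(1+z_+)^{-q_i}\,\E\big[|\xi_i|^{q_i};\ \zeta_i/R\in dz\big].
\]
We claim that in these three cases $\mu_i$ converges weakly to
\[
\E|\xi_1|^{q_i}\,\delta_0,\qquad\frac\kappa d\,\delta_0,\qquad\frac\kappa d\,\frac{z^{q_i-1-\alpha}}{(1+z)^{q_i}}\,1_{z>0}\,dz ,
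\]
respectively, where $\delta_0$ is the unit mass at zero. The first case is dominated convergence. In the other two, the claim follows from the tail of the density of $\zeta_i$, once $|\xi_i|$ is replaced by $(\zeta_i)_+$.

To justify this replacement, put $\omega=\min(\zeta_i',\zeta_i'')$. Since $|\xi_i|=\zeta_i-2\omega$, for any $\eta>0$ we have
\[
\big||\xi_i|^{q_i}-(\zeta_i)_+^{q_i}\big|\le\eta\,(\zeta_i)_+^{q_i}+C_\eta|\omega|^{q_i}.
\]
The variable $\omega_-$ has all moments, $\Pr(\omega>r)=O(r^{-2\alpha})$, and $\zeta_i\ge2\omega$. Therefore
\[
\E\big[|\omega|^{q_i}(1+(\zeta_i)_+/R)^{-q_i}\big]\le\E\omega_-^{q_i}+\E\min(\omega_+,R)^{q_i}=o(b_i).
\]
Letting $\eta\to0$ proves the claim.

By independence,
\[
\E\prod_i|X_{t,i}|^{q_i}=a^q\Big(\prod_ib_i\Big)\int\varphi\Big(\sum_iz_i\Big)^q\prod_i\big(1+(z_i)_+\big)^{q_i}\,\mu_i(dz_i).
\]
By Eq.~(\ref{phi}), the integrand is continuous and bounded on the set where all $z_i\ge-1$. The complement gives a negligible contribution, by Eq.~(\ref{w}), the Cauchy--Schwarz inequality and the fact that $(\zeta_i)_-$ has all moments. We may therefore pass to the weak limits.

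If no $q_i$ exceeds $\alpha$, the remaining factor is $\varphi(0)^q=1$, in agreement with Eq.~(\ref{mom}). Otherwise Eq.~(\ref{jac}) turns it into a Dirichlet integral over the indices with $q_i>\alpha$:
\[
\int(1-|s|)^{m-1}\Big[1-\frac{\alpha-1}{\alpha}|s|\Big]\prod s_i^{q_i-\alpha-1}\,ds_i
=\frac{\Gamma(m)\prod\Gamma(q_i-\alpha)}{\Gamma(\gamma)}\Big[1-\frac{\alpha-1}{\alpha}\,\frac{\gamma-m}{\gamma}\Big].
\]
The last bracket equals $q/(\alpha\gamma)$. This proves Eq.~(\ref{mom}) for $X_t$.

Finally, put $f_\eta(x)=\prod_i(\eta+|x_i|/a)^{q_i}$. For $0<\eta\le1$ it belongs to $\mathcal C_L(t)$ with $L=\max(1,q/\eta)$. Moreover $0\le f_\eta-f_0\le\epsilon(\eta)f_1$, where $\epsilon(\eta)\to0$ as $\eta\to0$. The asymptotics just proved, applied with some $q_i$ replaced by zero, give $\E f_1(X_t)\le C\,\E f_0(X_t)$. Applying Eq.~(\ref{ratio}) to $f_\eta$ and $f_1$, and then letting $\eta\to0$, gives $\E f_0(x(t))\sim\E f_0(X_t)$. $\square$

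\medskip
The last argument also works for $f_\eta=(\eta+|x|/a)^q$ and a general $F$. There $\E f_1(X_t)\le C\,\E f_0(X_t)$ holds because $X_t/a\to\xi$ and $\xi$ is not identically zero. This proves the relation $\E|x(t)|^q\sim\E|X_t|^q$ stated after Eq.~(\ref{ratio}).

Let us be clear about the range of these results. Theorem 1 resolves the packet on any fixed fraction of the length $t^{1/\alpha}$, down to probabilities of any fixed power of $1/t$. It is not a pointwise statement about densities, and it does not describe the microscopic structure of the ballistic fronts. Some smoothing is unavoidable at this level of generality, since $x(t)$ has atoms whenever $F$ does. We do not claim that the exponent $1/4$ in Eq.~(\ref{main}) is optimal.

In summary, the L\'evy center and the infinite covariant density are two limits of one normalized distribution, Eq.~(\ref{law}), whose relative error is controlled at finite times. In higher dimensions the same distribution describes the regions that the infinite covariant density does not reach, through the further infinite densities of Eq.~(\ref{Ik}).

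\end{document}
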